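# Necessary and sufficient conditions in the invariance principle for spatial multitype Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the height process and the spatial process of a critical multitype branching random walk have continuous limits at the usual scales. The type set may be infinite, the branching may be stable, and the number, types and displacements of siblings may be arbitrarily dependent. The same conditions give convergence to the Brownian snake under several size conditionings. For finitely many types and finite offspring variance, they are global centring, finite displacement variance and an $o(r^{-4})$ tail. This is new even for one type, where it removes the third-moment assumption of Addario-Berry, Donderwinkel, Goldschmidt and Mitchell.

## 1. Introduction

### 1.1 Previous results

Miermont [14] proved that critical irreducible forests with finitely many types and finite variance converge to the Brownian forest. His results for conditioned trees assume exponential offspring moments. His snake theorems assume exponential moments too, and require displacements that are centred given the tree and have $8+\varepsilon$ moments. He expected a second offspring moment to suffice for conditioned trees, and $4+\varepsilon$ displacement moments to suffice for snakes. The strongest results we know in these directions are the following.

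* **One type, centred displacements.** For i.i.d. displacements, Janson and Marckert [10] found the sharp tail condition. Marzouk [13] extended it to finite-variance and stable branching. Duquesne and Rebei [8] allow dependent siblings and general Lévy trees. They require centring given the tree, and their moment conditions lose a logarithmic factor.
* **One type, global centring.** Marckert [12] treated bounded offspring. Addario-Berry, Donderwinkel, Goldschmidt and Mitchell [2] proved uniform convergence under the sharp tail condition and a *third* offspring moment. They leave open whether that moment is needed. Lehéricy [11] conjectures convergence with a second moment, and announces future work on it, including for finitely many types.
* **Conditioned multitype trees.** Haas and Stephenson [9] obtain the Brownian tree under finite variance when conditioning on the number of vertices of one type. Addario-Berry, Beltran, Stufler and Thévenin [1] condition on linear combinations or vectors of type counts, under exponential moments.
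* **Multitype forests.** Berzunza [3] treats heights for finitely many types and stable branching. De Raphélis [5] treats heights for countably many types and finite variance, under two additional tail hypotheses.

### 1.2 The model

Let $\mathcal X$ be a countable set of types. Independently of all other vertices, a vertex of type $x$ has a finite ordered list of children, with types and real displacements
$$((\chi_1,Y_1),\dots,(\chi_N,Y_N)).$$
The law of this list depends on $x$ and is otherwise arbitrary. Write $P_x$ for the law of the tree with a root of type $x$ at position $0$. Write $|v|$ and $S(v)$ for the height and position of a vertex $v$.

Fix a type $o$ and put $P=P_o$. As in [14, 5], stop every line of descent at its first non-root vertex of type $o$. The resulting marked tree is the *block* of the root. The vertices at which lines were stopped are its *exits*, and its other vertices are *inner*. Let

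* $\xi$ be the number of exits and $K$ the number of inner vertices;
* $\ell_j$ and $y_j$ be the height and position of the $j$-th exit in depth-first order;
* $L=\max|v|$ and $M=\max|S(v)|$, over all vertices of the block.

With one type, $\xi=N$, $K=1$, $\ell_j=1$, $y_j=Y_j$ and $M=\max_j|Y_j|$. Our standing assumption is:

**(B)** $E\xi=1$, $\bar K:=EK<\infty$, and $\xi$ is nonconstant and in the domain of attraction of a stable law of index $\alpha\in(1,2]$.

Let $\mathsf X$ be the Lévy process with $Ee^{-\lambda\mathsf X_1}=e^{\lambda^\alpha}$. Choose $B_n$ so that $B_n^{-1}\sum_{i<n}(\xi_i-1)\Rightarrow\mathsf X_1$ for i.i.d. copies $\xi_i$ of $\xi$. The sequence $h_n=n/B_n$ is regularly varying with index $1-1/\alpha>0$, and we take it nondecreasing.

Let $\mathsf H$ be the height process of $\mathsf X$, and $\mathsf H^{\rm ex}$ its normalised excursion [6, 7]. If $\sigma_o^2:=\operatorname{Var}\xi<\infty$, we take $B_n=\sigma_o\sqrt{n/2}$. Then $\mathsf H=\sqrt2\,\zeta$ and $\mathsf H^{\rm ex}=\sqrt2\,\zeta^{\rm ex}$, where $\zeta$ is reflected standard Brownian motion and $\zeta^{\rm ex}$ is the standard Brownian excursion.

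For a continuous process $g\ge0$, let $R[g]$ be the head of the Brownian snake with lifetime $g$. Given $g$, it is centred Gaussian with covariance $\min_{[s,t]}g$ at times $s\le t$.

### 1.3 New results

Consider the conditions

**(H)** $\ \bar\ell:=E\sum_{j\le\xi}\ell_j<\infty$ and $nP(L>h_n)\to0$;

**(S)** $\ \beta^2:=E\sum_{j\le\xi}y_j^2<\infty$, $\ E\sum_{j\le\xi}y_j=0$ and $nP(M>\sqrt{h_n})\to0$.

Vertices are listed as $v_0,v_1,\dots$ in depth-first order. For a finite tree $T$, let $v_{\#T}$ be the root. Processes converge in the Skorokhod topology. *C-tight* means tight with only continuous limit points.

**Theorem 1 (forests).** *Assume (B). For an infinite forest of independent $P_o$-trees, put*
$$\mathbf H^n_t=h_n^{-1}|v_{\lfloor\bar Knt\rfloor}|,\qquad \mathbf S^n_t=h_n^{-1/2}S(v_{\lfloor\bar Knt\rfloor}),\qquad t\ge0 .$$
*Then $(\mathbf H^n)$ is C-tight if and only if (H) holds, and $(\mathbf S^n)$ is C-tight if and only if (S) holds. Under both conditions,*
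$$(\mathbf H^n,\mathbf S^n)\Rightarrow(\bar\ell\,\mathsf H,\ \beta R[\mathsf H]).$$
*Each coordinate converges under its own condition alone.*

**Theorem 2 (conditioned trees).** *Assume (B), (H) and (S). Condition a $P_o$-tree $T$ on one of the following events. Here $D$ is a square-integrable function of a block, and $D(T)$ is its sum over the blocks of all type-$o$ vertices.*

*(a) $T$ has $n$ vertices of type $o$. If $\sigma_o=\infty$, assume that the support of $\xi$ has gcd $1$.*

*(b) $T$ has $n$ vertices of type $o$ and $D(T)=x_n$. Assume $\sigma_o<\infty$, $D\in\mathbb Z^d$ and $x_n=nED+O(\sqrt n)$.*

*(c) $D(T)=m$. Assume $\sigma_o<\infty$, $D\in\mathbb Z_+$ and $ED>0$, and put $n=\lfloor m/ED\rfloor$.*

*Then, as $n\to\infty$ along events of positive probability,*
$$\big(h_n^{-1}|v_{\lfloor t\#T\rfloor}|,\ h_n^{-1/2}S(v_{\lfloor t\#T\rfloor})\big)_{0\le t\le1}\Rightarrow(\bar\ell\,\mathsf H^{\rm ex},\ \beta R[\mathsf H^{\rm ex}]).$$

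To compare with earlier work, introduce the following assumption.

**(V)** The mean matrix is irreducible and has positive left and right $1$-eigenvectors $a,b$ with $\sum a_x=\sum a_xb_x=1$. Moreover,
$$\sigma^2:=\sum_xa_xE_x\sum_{j\ne k}b_{\chi_j}b_{\chi_k}\in(0,\infty).$$

For finite $\mathcal X$, this is exactly Miermont's basic assumption.

**Corollary 3 (finitely many types).** *Let $\mathcal X$ be finite and assume (V). For a forest whose roots have a common type, $(m^{-1/4}S(v_{\lfloor mt\rfloor}))_{t\ge0}$ is C-tight if and only if*

* *(F1) $E_x\sum_jY_j^2<\infty$ for all $x$;*
* *(F2) $\sum_xa_xE_x\sum_jb_{\chi_j}Y_j=0$;*
* *(F3) $P_x(\max_j|Y_j|>r)=o(r^{-4})$ for all $x$.*

*Assume these conditions. Let $\varphi$ solve $b_x\varphi(x)=E_x\sum_jb_{\chi_j}(Y_j+\varphi(\chi_j))$, and put*
$$\Sigma^2=\sum_xa_xE_x\sum_jb_{\chi_j}\big(Y_j+\varphi(\chi_j)-\varphi(x)\big)^2 .$$
*Then $(m^{-1/2}|v|,\,m^{-1/4}S(v))$ converges as a process in $t$ to $(g,\Sigma R[g])$ in each of these cases.*

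1. *$v=v_{\lfloor mt\rfloor}$ in a forest with any sequence of root types, and $g=2\zeta/\sigma$.*
2. *$v=v_{\lfloor t\#T\rfloor}$ in a tree with any root type, conditioned on $\sum_x\lambda_x\#_xT=m$, and $g=2\zeta^{\rm ex}/(\sigma\sqrt{\lambda\cdot a})$. Here $\#_xT$ counts vertices of type $x$ and $\lambda\in\mathbb Z_+^{\mathcal X}\setminus\{0\}$.*
3. *$v=v_{\lfloor t\#T\rfloor}$ in a tree conditioned on prescribed values $\#_xT=a_xm+O(\sqrt m)$ for all $x$ in a set containing the root type, and $g=2\zeta^{\rm ex}/\sigma$.*

**Corollary 4 (countably many types).** *Under (V), condition (B) holds and $\bar\ell<\infty$. For a forest of $P_o$-trees, $(m^{-1/2}|v_{\lfloor mt\rfloor}|)_{t\ge0}\Rightarrow2\zeta/\sigma$ if and only if $P(L>r)=o(r^{-2})$.*

These results go beyond the earlier ones in four ways.

* Corollary 3 gives the convergences of [14, Theorems 2–4] with two offspring moments, a tail condition weaker than a fourth displacement moment, and a single centring equation.
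* With one type, it shows that the third moment in [2] is unnecessary. It also gives the convergence conjectured in [11], with the tail condition taken two-sided, as uniform convergence requires. Theorems 1 and 2 extend this to stable branching with no logarithmic loss.
* With $Y=0$, cases 2 and 3 replace the exponential moments in the corresponding scaling limits of [1] by second moments.
* Corollary 4 shows that the first tail hypothesis of [5] is necessary, and removes the second, $E\#\{j:\ell_j>r\}=o(r^{-2})$. Theorems 1 and 2 add snakes and conditioned trees in that setting.

The removed hypothesis is a real restriction. Let type $o=0$ have $k$ children, all of type $k-1$, with probability $\mu_k\asymp k^{-7/2}$, where $\mu$ has mean $1$. Let type $x\ge1$ have one child, of type $x-1$. Then (V) holds and $P(L>r)\asymp r^{-5/2}$, but $E\#\{j:\ell_j>r\}\asymp r^{-3/2}$.

We prove necessity for forests only. We do not treat the $n$-dependent offspring laws of [8].

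The main new step is Proposition 6, a chaining argument in depth-first time. At each scale, the net contains a time grid together with all blocks carrying a displacement too large for that scale. A family with many large displacements is then counted once, so no extra moment of its size is needed. Scale-dependent truncation in chaining is familiar from empirical processes [15].

## 2. Preliminaries

The letters $c,C$ denote positive constants that may change from line to line.

### 2.1 Coding by blocks

The type-$o$ vertices $u_0,u_1,\dots$, in depth-first order, form a Galton–Watson forest with offspring $\xi$, the *skeleton*. Let $H_k$ be the height of $u_k$ in the skeleton. Let $\mathcal B_k$ be the block of $u_k$, with heights and positions measured from $u_k$. By the branching property the $\mathcal B_k$ are i.i.d. We extend them to an i.i.d. sequence indexed by $\mathbb Z$.

For any sequence of blocks, set $X_0=0$ and $X_{i+1}-X_i=\xi(\mathcal B_i)-1$. Call $i$ an *ancestor* of $k$, written $i\prec k$, if $i<k$ and $X_i=\min_{[i,k]}X$. In that case put
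$$\rho(i,k)=\xi(\mathcal B_i)-\Big(\min_{[i+1,k]}X-X_i\Big).$$
Both notions depend only on $\mathcal B_i,\dots,\mathcal B_{k-1}$. This is the usual Łukasiewicz coding: for $i\ge0$, $i\prec k$ means that the path from the root to $u_k$ passes through $u_i$ and leaves its block by exit number $\rho(i,k)$. The definitions give
$$i\prec k,\ \ i<g\le k\ \Longrightarrow\ i\prec g, \tag{1}$$
$$i<i'\preceq k\ \Longrightarrow\ \big(i\prec k\iff i\prec i'\big),\text{ and then }\rho(i,k)=\rho(i,i'). \tag{2}$$

An *edge function* assigns real numbers $f_1,\dots,f_\xi$ measurably to each block. Write $F=\max_j|f_j|$, with $F=0$ if $\xi=0$, and $f(i,k)=f_{\rho(i,k)}(\mathcal B_i)$.

A *segment in $[s,t]$* is a list of consecutive ancestors $i_1<\dots<i_l$ of some $k\le t$, with $i_1\ge s$. Its length is $l$ and its weight is $f(i_1,k)+\dots+f(i_l,k)$. Let $\omega_{[s,t]}(r)$ be the largest absolute weight of a segment in $[s,t]$ of length at most $r$. Let $F_{[s,t]}=\max_{s\le i<t}F(\mathcal B_i)$. Both depend only on $\mathcal B_s,\dots,\mathcal B_{t-1}$.

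Splitting a segment at its last index below $t$ and using (2) gives
$$\omega_{[s,u]}(r)\le\omega_{[s,t]}(r)+F_{[s,t]}+\omega_{[t,u]}(r),\qquad s\le t\le u. \tag{3}$$

Write the ancestors of $k$ as $k-\tau_1>k-\tau_1-\tau_2>\cdots$, and let $\eta_1(k),\eta_2(k),\dots$ be the corresponding values $f(i,k)$. Reading $\mathcal B_{k-1},\mathcal B_{k-2},\dots$ and cutting after each ancestor divides the blocks into *runs* of lengths $\tau_1,\tau_2,\dots$. The next lemma is the classical ladder decomposition; compare [7, 17].

**Lemma 5.** *The runs are finite and i.i.d., $\eta_l(k)$ is a function of the $l$-th run, and*
$$E\psi(\eta_1(k))=E\sum_{j\le\xi}\psi(f_j)\qquad(\psi\ge0).$$

*Proof.* Put $\hat X_m=X_k-X_{k-m}$. Then $k-m\prec k$ exactly when $m$ is a weak ascending ladder time of the centred walk $\hat X$. The overshoot at that time determines $\rho(k-m,k)$. This proves the first two assertions.

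For $x\in\mathbb Z_+$, time reversal and the absence of downward jumps larger than $1$ give
$$\sum_{m\ge0}P(\hat X_1,\dots,\hat X_m<0,\ \hat X_m=-x)=P(\hat X\text{ hits }-x)=1 .$$
On the event in the sum, the next block ends the first run exactly when it has $\xi\ge x+1$, and then $\rho=x+1$. Summing over $x$ proves the formula. ∎

We write $\eta$ for a variable with this law. The count $\Lambda_m(k)=\#\{i\prec k:i\ge k-m\}$ has the law of $H_m$.

### 2.2 Results used without proof

Let $Z=(\xi-1,D)$, where either $D$ is absent, or $D\in\mathbb Z^d$ and $Z$ is square-integrable. Put $Z_i=Z(\mathcal B_i)$ and
$$V^n_t=B_n^{-1}\sum_{0\le i<\lfloor nt\rfloor}(Z_i-EZ).$$
Then $V^n\Rightarrow\mathsf V$, a Lévy process with first coordinate $\mathsf X$. Put $H^n_t=H_{\lfloor nt\rfloor}/h_n$.

**(I1)** [7, Theorem 2.3.2 and Corollary 2.5.1] We have $(X_{\lfloor n\cdot\rfloor}/B_n,H^n)\Rightarrow(\mathsf X,\mathsf H)$. The process $\mathsf H$ is continuous, is a measurable function of $\mathsf X$, and satisfies $\mathsf H_1>0$ a.s.

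**(I2)** [18, 4, 6] The bridge of $\mathsf X$ from $0$ to $0$ attains its minimum at a unique time, where it is continuous. Its cyclic shift at that time is the normalised excursion $\mathsf X^{\rm ex}$. If the support of $\xi$ has gcd $1$, then for the skeleton conditioned to have $n$ vertices the pair in (I1) converges on $[0,1]$ to $(\mathsf X^{\rm ex},\mathsf H^{\rm ex})$ [6, Theorem 3.1]. Here $\mathsf H^{\rm ex}$ is continuous and is a measurable function of $\mathsf X^{\rm ex}$. The two are equal when $\alpha=2$.

**(I3)** (Local limit theorem [16].) Fix $z_*$ in the support of $Z$. Let $\mathbb L$ be the lattice generated by the support of $Z-z_*$, and let $r$ be its rank. Let $p_t$ be the density of $\mathsf V_t$ on the span of $\mathbb L$; it is positive, bounded and uniformly continuous. For some $c>0$,
$$\sup_{z\in kz_*+\mathbb L}\big|B_k^rP(Z_0+\dots+Z_{k-1}=z)-c\,p_1((z-kEZ)/B_k)\big|\to0 .$$

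We also use a consequence of regular variation. If $nP(F>h_n^{1/p})\to0$, then $nP(F>\varepsilon h_n^{1/p})\to0$ for all $\varepsilon>0$. Hence
$$\text{the maximum of }O(n)\text{ copies of }F\text{ is }o_P(h_n^{1/p}). \tag{4}$$

## 3. The chaining estimate

**Proposition 6.** *Let $p\in\{1,2\}$, and let $f$ be an edge function with*
$$E|\eta|^p<\infty,\qquad E\eta=0,\qquad nP(F>h_n^{1/p})\to0 .$$
*Fix an integer $A\ge1$. If $p=1$, then $\omega_{[0,An]}(\infty)=o_P(h_n)$. If $p=2$, then for every $\varepsilon>0$,*
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}P\big(\omega_{[0,An]}(\delta h_n)>\varepsilon\sqrt{h_n}\big)=0 .$$

*Proof.* Put $w_m=h_m^{1/p}$ and
$$\Delta_m(k)=\max_{l\le\Lambda_m(k)}\Big|\sum_{s=1}^l\eta_s(k)\mathbf 1_{\{|\eta_s(k)|\le w_m\}}\Big| .$$
This variable depends only on blocks with index less than $k$.

**Step 1: one scale.** We claim that, for some $C_0$ and all integers $m,t\ge1$,
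$$P(\Delta_m(k)>C_0tw_m)\le3e^{-t}. \tag{5}$$
By (I1), there are positive integers $q_m\le C_1h_m$ with $P(H_m\ge q_m)\le e^{-1}$. Since the $\tau_l$ are i.i.d.,
$$P(\Lambda_m(k)\ge tq_m)\le P(\tau_1+\dots+\tau_{q_m}\le m)^t\le e^{-t}.$$

Let $\bar\eta=w_m^{-1}\eta\mathbf 1_{\{|\eta|\le w_m\}}$. Since $E\eta=0$,
$$|E\bar\eta|\le w_m^{-1}E[|\eta|;|\eta|>w_m]\le E|\eta|^p/h_m,\qquad E\bar\eta^2\le E|\eta|^p/h_m .$$
The bound $e^x\le1+x+x^2$ on $[-1,1]$ gives $Ee^{\pm\bar\eta}\le e^{C_2/h_m}$. Apply the maximal inequality to the supermartingales $\exp(\pm\sum_{s\le l}\bar\eta_s-C_2l/h_m)$. This gives
$$P\Big(\max_{l\le tq_m}\Big|\sum_{s\le l}\bar\eta_s\Big|>(C_1C_2+1)t\Big)\le2e^{-t},$$
and (5) follows.

**Step 2: the nets.** Fix $\gamma\in(0,1)$, and for large $n$ choose $J$ with $\gamma n/2<2^J\le\gamma n$. The constants below do not depend on $\gamma$ or $n$. For $0\le j\le J$, let
$$G_j=\{k\in\{0,\dots,An\}:\ 2^j\text{ divides }k,\ \text{ or }F(\mathcal B_k)>w_{2^j}\}.$$
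These sets decrease with $j$ and contain $0$, and $G_0$ is the whole interval. Since $\sup_m mP(F>w_m)<\infty$, we have $E\#G_j\le Cn2^{-j}$.

Put $t_j=\lceil2\log(n2^{-j})\rceil$. Let $\mathcal E$ be the event that
$$\Delta_{2^{j+1}}(g)\le C_0t_jw_{2^{j+1}}\qquad\text{for all }j<J\text{ and }g\in G_j .$$
The event $\{g\in G_j\}$ depends only on $\mathcal B_g$, so it is independent of $\Delta_{2^{j+1}}(g)$. By (5),
$$P(\mathcal E^c)\le\sum_{j<J}3e^{-t_j}E\#G_j\le C\sum_{j<J}2^j/n\le C\gamma .$$

**Step 3: the chain.** Take a segment in $[0,An]$ made of ancestors of $k$. Put $g_j=\max(G_j\cap[0,k])$, so that $k=g_0\ge g_1\ge\dots\ge g_J$.

Consider the part of the segment with indices in $(g_{j+1},g_j]$. These indices are outside $G_{j+1}$, so their blocks have $F\le w_{2^{j+1}}$. They are also within distance $2^{j+1}$ of $g_j$.

If this part is nonempty, let $i'$ be its last index. By (1), $i'\preceq g_j$. By (2), its other indices $i$ are consecutive ancestors of $g_j$, with $f(i,k)=f(i,g_j)$. Truncation at $w_{2^{j+1}}$ does not change these terms. Their sum is therefore a difference of two partial sums in the definition of $\Delta_{2^{j+1}}(g_j)$. So this part has absolute weight at most
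$$w_{2^{j+1}}+2\Delta_{2^{j+1}}(g_j).$$

Potter's bound gives $w_m/w_n\le C(m/n)^{2c}$ for $1\le m\le n$. Thus, on $\mathcal E$, the indices greater than $g_J$ contribute at most
$$\sum_{j<J}(1+2C_0t_j)w_{2^{j+1}}\le C\gamma^cw_n .$$

**Step 4: the coarsest scale.** By (4), with probability tending to one, all blocks with index in $[0,An]$ have $F\le w_{2^J}$. Then $G_J$ equals the deterministic set $G$ of multiples of $2^J$ in $[0,An]$, and $\#G\le2A/\gamma+1$.

Among the indices of the segment that are at most $g_J$, the last contributes at most $w_{2^J}\le C\gamma^cw_n$. As in Step 3, the others are consecutive ancestors of $g_J$, with the same exits. Hence, with probability at least $1-C\gamma-o(1)$, for all $r$,
$$\omega_{[0,An]}(r)\le C\gamma^cw_n+\max_{g\in G}\ \max_{\substack{0\le l\le l'\le\Lambda_{An}(g)\\ l'-l\le r}}\big|\eta_{l+1}(g)+\dots+\eta_{l'}(g)\big| .$$

The last term involves a bounded number of centred random walks, each run for $O_P(h_n)$ steps. If $p=1$, it is $o_P(h_n)$ by the strong law. If $p=2$ and $r=\delta h_n$, Donsker's theorem shows that its probability of exceeding $\varepsilon\sqrt{h_n}/2$ vanishes as $n\to\infty$ and then $\delta\to0$. Finally, let $\gamma\to0$. ∎

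## 4. The snake on the skeleton forest

In this section we assume (S) and take $f_j=y_j$. The displacements may be deterministic functions of the tree, so we must show that they become independent of it in the limit.

**Lemma 7.** *Put*
$$\hat V^n_t=B_n^{-1}\sum_{i=1}^{\lfloor nt\rfloor}(Z_{-i}-EZ),\qquad W^n_s=h_n^{-1/2}\sum_{l\le sh_n}\eta_l(0).$$
*Then $(\hat V^n,W^n)\Rightarrow(\mathsf V,\beta W)$, where $W$ is a standard Brownian motion independent of $\mathsf V$.*

*Proof.* Each coordinate converges, so only independence needs proof. We have $P(H_m\ge l)\le(1-P(\tau_1>m))^l$. Since $H_m/h_m\Rightarrow\mathsf H_1>0$, this gives the first bound below. The second follows by summation and Karamata's theorem:
$$P(\tau_1>m)\le C/h_m,\qquad E[\tau_1\wedge m]\le Cm/h_m=CB_m. \tag{6}$$

Fix $\gamma>0$ and put $m=\lfloor\gamma n\rfloor$. Construct $\mathcal B_{-1},\mathcal B_{-2},\dots$ from two independent stacks of i.i.d. blocks. In each run, draw from the first stack until the run ends or has length $m$. Draw the rest of the run, if any, from the second stack. The choice of stack depends only on blocks already drawn, so the resulting sequence is i.i.d.

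Whether a run has ended depends only on the blocks of that run. So the sequence $(\eta_l\mathbf 1_{\{\tau_l\le m\}})_{l\ge1}$ is a function of the first stack alone. Let $\tilde W^n$ be the analogue of $W^n$ for this sequence. By (6), only $O_P(1)$ of the first $Ah_n$ runs are longer than $m$. Also $\max_{l\le Ah_n}|\eta_l|=o_P(\sqrt{h_n})$, because $E\eta^2<\infty$. Hence $W^n-\tilde W^n\to0$ locally uniformly in probability.

Let $\tilde V^n$ be the analogue of $\hat V^n$ for the second stack. It is independent of $\tilde W^n$. Fix $t>0$, and let $\nu$ count the first-stack blocks among the first $\lfloor nt\rfloor$ drawn. Then $\nu\le\sum_{l\le\Lambda_{\lfloor nt\rfloor}(0)+1}\tau_l\wedge m$, so (6) gives
$$P(\nu>\delta n)\le P(H_{\lfloor nt\rfloor}+1>Ah_n)+\frac{CA}{\delta}\frac{B_m}{B_n}.$$
Here $B_m/B_n\to\gamma^{1/\alpha}$.

Take $\delta<t$. On $\{\nu\le\delta n\}$, we pass from $\tilde V^n_t$ to $\hat V^n_t$ by adding the first $\nu$ terms of the first stack and removing the last $\nu$ terms of $\tilde V^n_t$. So $|\hat V^n_t-\tilde V^n_t|$ is at most the sum of two variables distributed as $\sup_{s\le\delta}|V^n_s|$. Choosing $\delta$ small, $A$ large and then $\gamma$ small, we get
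$$\lim_{\gamma\downarrow0}\limsup_nP(|\hat V^n_t-\tilde V^n_t|>\varepsilon)=0 .$$
The joint finite-dimensional characteristic functions of $\hat V^n$ and $W^n$ therefore factorise in the limit. ∎

Put $S_k=S(u_k)$ and $S^n_t=S_{\lfloor nt\rfloor}/\sqrt{h_n}$.

**Proposition 8.** *For the forest, $(H^n,S^n)\Rightarrow(\mathsf H,\beta R[\mathsf H])$.*

*Proof.* Let $0\le k<k'$. The number of ancestors of $k'$ in $[0,k)$ is $\min_{[k,k']}H$. Indeed, they are ancestors of every index in $[k,k']$ by (1), and the next vertex on the line to $k'$ has its index in $[k,k']$. It follows that, for $k'\le An$,
$$|S_k-S_{k'}|\le2\,\omega_{[0,An]}\Big(1+\max_{[k,k']}H-\min_{[k,k']}H\Big). \tag{7}$$
By (I1) and Proposition 6, $(S^n)$ is C-tight.

Fix $0=t_0<t_1<\dots<t_q$ and put $k_l=\lfloor nt_l\rfloor$. For each $l$, read the blocks in $[k_{l-1},k_l)$ backwards, and continue with fresh independent blocks. Let $\eta^l_s$ and $W^{n,l}$ be the steps and the rescaled walk built from this sequence. The $q$ sequences are independent of each other and of the blocks from $k_q$ onwards. Their reversed walks give the increments of $V^n$ on the intervals $[t_{l-1},t_l]$. Lemma 7 therefore yields
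$$(V^n,W^{n,1},\dots,W^{n,q})\Rightarrow(\mathsf V,\beta W^1,\dots,\beta W^q), \tag{8}$$
with independent coordinates. By (I1), $H^n$ converges jointly to $\mathsf H$, which is a function of $\mathsf V$.

Let $\Pi_l(j)$ be the position of the vertex at skeleton height $j$ on the line to $u_{k_l}$. Put $c_l=\min_{[k_{l-1},k_l]}H$, so $c_1=0$. Then $\Pi_l(j)=\Pi_{l-1}(j)$ for $j<c_l$, and
$$\Pi_l(j)=\Pi_l(c_l)+\sum_{s=H_{k_l}-j+1}^{H_{k_l}-c_l}\eta^l_s,\qquad c_l\le j\le H_{k_l}. \tag{9}$$
Moreover $\Pi_1(0)=0$, and $|\Pi_l(c_l)-\Pi_{l-1}(c_l)|\le2F_{[0,k_q]}=o_P(\sqrt{h_n})$.

By (8), (9) and induction on $l$, the rescaled paths converge jointly. With $\mathsf c_l=\min_{[t_{l-1},t_l]}\mathsf H$, the $l$-th limit path agrees with the previous one up to height $\mathsf c_l$. Its increment from there to height $s\le\mathsf H_{t_l}$ is
$$\beta\big(W^l(\mathsf H_{t_l}-\mathsf c_l)-W^l(\mathsf H_{t_l}-s)\big).$$
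Given $\mathsf H$, these increments are independent Brownian paths with variance parameter $\beta^2$. The endpoints are therefore conditionally centred Gaussian, with covariances $\beta^2\min_{[t_l,t_{l'}]}\mathsf H$. ∎

## 5. The conditioned skeleton

We now treat cases (a) and (b) of Theorem 2. Put $z_n=-1$ in case (a) and $z_n=(-1,x_n)$ in case (b). Let $Q_n$ be the law of $(\mathcal B_0,\dots,\mathcal B_{n-1})$ given $\sum_{i=0}^{n-1}Z_i=z_n$. Let $\kappa$ be the first time at which $X$ attains its minimum on $[0,n]$. By the cycle lemma,
$$(\mathcal B_\kappa,\dots,\mathcal B_{n-1},\mathcal B_0,\dots,\mathcal B_{\kappa-1})$$
is distributed under $Q_n$ as the block sequence of the conditioned tree. Moreover, $\kappa$ is uniform on $\{1,\dots,n\}$ and independent of that tree. In this section $H^n,S^n$ refer to the tree, with $H_n=S_n=0$.

**Absolute continuity.** Passing to subsequences, assume $(z_n-nEZ)/B_n\to z$. The first coordinate of $z$ is $0$. Fix $\theta\in(0,1)$. By (I3), the density under $Q_n$ of the first $\lfloor\theta n\rfloor$ blocks, relative to their i.i.d. law, is
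$$\frac{p_{1-\theta}(z-V^n_\theta)}{p_1(z)}+o(1), \tag{10}$$
with a uniform error. In particular it is bounded.

By exchangeability, each half of the sequence has bounded density relative to the i.i.d. law. The block sequence of the tree is a concatenation of at most three intervals, each inside one half. Using (3), we conclude:

**(T)** *Statement (4) and Proposition 6 hold for the block sequence of the conditioned tree, on $[0,n]$. So does the law of large numbers, uniformly over partial sums, for any integrable function of a block.*

**Heights.** By (10), and time reversal for tightness near $1$, $V^n$ converges under $Q_n$ to the bridge $\mathsf V^{\rm br}$ of $\mathsf V$ from $0$ to $z$. Its first coordinate is the bridge of $\mathsf X$ from $0$ to $0$. In case (b), this follows from the Gaussian representation $\mathsf V_t-t\mathsf V_1+tz$ of the bridge.

By (I2), $\kappa/n$ and the rescaled Łukasiewicz path of the tree converge jointly with $V^n$ to $U$ and $\mathsf X^{\rm ex}$. Both limits are functions of $\mathsf V^{\rm br}$.

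Jointly, $H^n\Rightarrow\mathsf H^{\rm ex}$, a function of $\mathsf X^{\rm ex}$. If $\sigma_o=\infty$, this is (I2). Otherwise apply (T) with $p=1$ and $f_j=\xi-j-\sigma_o^2/2$. The hypotheses hold because $E\xi(\xi-1)=\sigma_o^2$, $F\le\xi+\sigma_o^2$ and $h_n\asymp\sqrt n$. In the tree, $\sum_{i\prec k}(\xi(\mathcal B_i)-\rho(i,k))=X_k$. Hence $\max_k|X_k-\sigma_o^2H_k/2|=o_P(\sqrt n)$. Since $\sigma_o^2h_n/2=B_n$, the claim follows.

**Positions.** By (7) and (T), $(S^n)$ is C-tight. Let $\mathsf S$ be a subsequential limit, taken jointly with the objects above. Then $U$ is uniform and independent of $(\mathsf H^{\rm ex},\mathsf S)$.

Fix $0=t_0<t_1<\dots<t_q<1$. Define $k_l$ and $W^{n,l}$ from the unshifted sequence, as in Proposition 8. For $\theta>t_q$, the density (10) is asymptotically a bounded continuous function of $V^n_\theta$ alone. So (8) shows that, under $Q_n$, the $W^{n,l}$ converge to independent Brownian motions $\beta W^l$, independent of $\mathsf V^{\rm br}|_{[0,\theta]}$. Letting $\theta\uparrow1$ shows that they are independent of $(U,\mathsf H^{\rm ex})$.

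On $\{\kappa\le k_1\}$, index $k_l$ corresponds to skeleton vertex $k_l-\kappa$ of the tree. The recursion (9) holds for these vertices, with their heights in the tree and with $c_1=0$. Thus, on $\{U<t_1\}$ and given $(U,\mathsf H^{\rm ex})$, the vector $(\mathsf S_{t_l-U})_l$ is centred Gaussian with covariances
$$\beta^2\min_{[t_l-U,\,t_{l'}-U]}\mathsf H^{\rm ex}.$$
Conditioning on $\{U<t_1\}$ does not change the law of $(\mathsf H^{\rm ex},\mathsf S)$. Let $t_1\downarrow0$ with $t_2,\dots,t_q$ fixed. Continuity then identifies the law of $\mathsf S$ given $\mathsf H^{\rm ex}$, and proves
$$(H^n,S^n)\Rightarrow(\mathsf H^{\rm ex},\beta R[\mathsf H^{\rm ex}]). \tag{11}$$

## 6. Proof of the convergences in Theorems 1 and 2

### 6.1 From the skeleton to the whole tree

We treat the forest and cases (a), (b) together. Estimates are uniform over $0\le k\le An$ in the forest, and over $0\le k<n$ in the tree, where they use (T). Only nonnegative indices occur here.

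**Time.** Put $K_i=K(\mathcal B_i)$ and define $I_k$ by $u_k=v_{I_k}$. If $i<k$ is not an ancestor of $k$, all of block $i$ precedes $u_k$. Therefore, for any $r>0$,
$$0\le\sum_{i<k}K_i-I_k\le\sum_{i\prec k}K_i\le rH_k+\sum_{i<k}K_i\mathbf 1_{\{K_i>r\}} .$$
We have $\max_kH_k=O_P(h_n)=o_P(n)$. The law of large numbers, followed by $r\to\infty$, gives
$$\max_k|I_k-\bar Kk|=o_P(n). \tag{12}$$
For the conditioned tree, $\#T=\sum_{i<n}K_i=\bar Kn+o_P(n)$.

**Space.** For a vertex $v$, let $u_k$ be the last type-$o$ vertex not after $v$. Let $i$ be the index of the block in which $v$ is inner. Since descendants form an interval in depth-first order, $i\preceq k$.

If $u_{k+1}$ has a skeleton parent, then $v$ lies between that parent and $u_{k+1}$, so it belongs to the parent's subtree. Thus $H_i\ge H_{k+1}-1$. This also holds trivially when $H_{k+1}=0$. By C-tightness of $H^n$, uniformly in $v$,
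$$0\le H_k-H_i\le H_k-H_{k+1}+1=o_P(h_n). \tag{13}$$

Under (H), apply Proposition 6 with $p=1$ and $f_j=\ell_j-\bar\ell$. It gives $|u_i|=\bar\ell H_i+o_P(h_n)$ uniformly. By (4) for $L$ and (13),
$$|v|=\bar\ell H_k+o_P(h_n).$$
Under (S), (4) for $M$ gives $S(v)=S_i+o_P(\sqrt{h_n})$. By (13) and Proposition 6 with $p=2$,
$$S(v)=S_k+o_P(\sqrt{h_n}).$$

Together with (12), these uniform estimates transfer (I1), Proposition 8 and (11) to the whole forest or tree. This proves the convergences in Theorem 1 and in Theorem 2(a), (b).

### 6.2 Case (c)

Let $\mathcal N$ be the number of blocks of $T$. Case (b) holds for every admissible sequence, so it holds uniformly given $\mathcal N=k$ with $|m-kED|\le A\sqrt m$. For such $k$, $h_k/h_n\to1$. It therefore suffices to show that $(m-\mathcal NED)/\sqrt m$ is tight given $D(T)=m$.

If $\mathbb L$ has rank one, then $D-ED=c'(\xi-1)$ a.s. for some real $c'$. Summing over blocks gives $m-\mathcal NED=-c'$, and we are done.

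Suppose $\mathbb L$ has rank two, and let $q$ be its index in $\mathbb Z^2$. By the cycle lemma,
$$P(\mathcal N=k,\ D(T)=m)=k^{-1}P\big(Z_0+\dots+Z_{k-1}=(-1,m)\big).$$
For admissible $m$, the set of $k$ with $(-1,m)\in kz_*+\mathbb L$ is nonempty and $q$-periodic. Apply (I3) to those $k$ in this set with $|m-kED|\le\sqrt m$. This gives $P(D(T)=m)\ge cm^{-3/2}$.

For an upper bound, split the $k$ summands into two halves. If their sum is $(-1,m)$, one half deviates from its mean by at least $|m-kED|/2$. Apply Chebyshev's inequality to that half. By (I3), all point probabilities of the other half are at most $C/k$. Hence
$$P\big(Z_0+\dots+Z_{k-1}=(-1,m)\big)\le C(m-kED)^{-2}.$$
Summing separately over $k\ge m/(2ED)$ and $k<m/(2ED)$ gives, for $A\ge1$,
$$P\big(|m-\mathcal NED|>A\sqrt m,\ D(T)=m\big)\le CA^{-1}m^{-3/2}+Cm^{-2}\log m .$$
This proves tightness and completes the proof of Theorem 2. ∎

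## 7. Necessity in Theorem 1

We treat both processes at once. For heights take $\Phi(v)=|v|$, $p=1$, $f_j=\ell_j$ and $F^*=L$. For positions take $\Phi=S$, $p=2$, $f_j=y_j$ and $F^*=M$. Put $w_n=h_n^{1/p}$, and assume the corresponding rescaled process is C-tight. Estimate (12) is available, since its proof used only (B).

**Moments.** For $l\le H_n$, the sum $\eta_1(n)+\dots+\eta_l(n)$ is a difference of two values of $\Phi$ among $v_0,\dots,v_{I_n}$. These sums are therefore uniformly $O_P(w_n)$.

Given $\varepsilon>0$, choose $\delta>0$ with $P(H_n<\delta h_n)<\varepsilon$ for large $n$. For large $l$, take the least $n$ with $\delta h_n\ge l$; then $h_n\le2l/\delta$. It follows that $l^{-1/p}(\eta_1+\dots+\eta_l)$ is tight.

If $p=1$, then $\eta\ge0$ and the strong law gives $\bar\ell=E\eta<\infty$.

If $p=2$, let $\eta'_s$ be i.i.d. symmetrisations of $\eta$. By symmetry,
$$P\Big(\Big|\sum_{s\le l}\eta'_s\mathbf 1_{\{|\eta'_s|\le r\}}\Big|>x\Big)\le2P\Big(\Big|\sum_{s\le l}\eta'_s\Big|>x\Big).$$
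Tightness and the central limit theorem then bound the truncated variances uniformly in $r$. So $E\eta^2<\infty$, and the strong law forces $E\eta=0$.

**Tail.** The number of blocks in the first $r$ trees is the hitting time of $-r$ by $X$. The process $\mathsf X$ takes negative values immediately and is unbounded below. With (12), this gives:
$$o(B_n)\text{ independent trees have }o_P(n)\text{ vertices, and }O(B_n)\text{ have }O_P(n). \tag{14}$$

Suppose $\limsup nP(F^*>w_n)>0$. Let $i_*$ be the first index $i\ge0$ with $F^*(\mathcal B_i)>w_n$. Along a subsequence, $P(i_*<n)$ is bounded away from zero. We work on this event.

Call an exit $j$ *bad* if $|f_j|>w_n/2$, and *good* otherwise. Since $E|\eta|^p<\infty$, the expected number of bad exits in the first $n$ blocks is
$$nP(|\eta|>w_n/2)=o(n/h_n)=o(B_n).$$

Let $v$ be the first vertex of block $i_*$ with $|\Phi(v)-\Phi(u_{i_*})|>w_n$. Among $u_{i_*}$ and the good exits of that block, let $v'$ be the last one before $v$. Then $|\Phi(v)-\Phi(v')|>w_n/2$.

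Every vertex between $v'$ and $v$ is an inner vertex of block $i_*$, or lies in the subtree of a bad exit, or lies in the subtree of $v'$ when $v'$ is an exit. Given the blocks up to $i_*$, the subtrees at these exits are independent $P_o$-trees. Also $\max_{i<n}K_i=o_P(n)$. By (14), $v'$ and $v$ are $o_P(n)$ apart in depth-first order.

Both vertices lie in the first $1-\min_{[0,n]}X=O_P(B_n)$ trees, hence among the first $O_P(n)$ vertices. This contradicts C-tightness and completes the proof of Theorem 1. ∎

## 8. Proof of the corollaries

### 8.1 The constants, and Corollary 4

Assume (V). Let $(\hat\chi_k,\hat S_k)$ be the usual spine process, as in [14, 5]. It is the Markov additive process with $\hat S_0=0$ and
$$\hat E_x\psi(\hat\chi_1,\hat S_1)=b_x^{-1}E_x\sum_jb_{\chi_j}\psi(\chi_j,Y_j).$$
Induction on $k$ gives the many-to-one formula
$$E_x\sum_{|v|=k}\psi(\text{types and positions along the line to }v)=b_x\hat E_x\big[\psi((\hat\chi_i,\hat S_i)_{i\le k})/b_{\hat\chi_k}\big].$$
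The chain $\hat\chi$ is irreducible with invariant probability $\pi_x=a_xb_x$, so it is positive recurrent. Let $\vartheta$ be its first visit to $o$ at a positive time.

The formula has three consequences. A vertex of type $x$ has on average $b_x/b_o$ first descendants of type $o$. A block has on average $(b_o/b_x)(\pi_x/\pi_o)=a_x/a_o$ inner vertices of type $x$. Finally, $E\sum_j\psi(\ell_j,y_j)=\hat E_o\psi(\vartheta,\hat S_\vartheta)$. Hence
$$E\xi=1,\qquad\bar K=1/a_o,\qquad\bar\ell=1/(a_ob_o).$$
Counting ordered pairs of distinct exits by their last common ancestor gives
$$\sigma_o^2=E\xi(\xi-1)=\sum_x\frac{a_x}{a_o}E_x\sum_{j\ne k}\frac{b_{\chi_j}b_{\chi_k}}{b_o^2}=\frac{\sigma^2}{a_ob_o^2}.$$
So (B) holds, and
$$\sqrt2\,\bar\ell\,h_n=\frac2\sigma\sqrt{n/a_o}. \tag{15}$$
The tail conditions in (H) and (S) become $P(L>r)=o(r^{-2})$ and $P(M>r)=o(r^{-4})$. Corollary 4 now follows from Theorem 1. ∎

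### 8.2 Proof of Corollary 3

Let $\mathcal X$ be finite. Define the block in the same way under every $P_x$. Since $\vartheta$ has exponential tails, the expected number of inner vertices at height $k$ is at most $Ce^{-ck}$ under every $P_x$. So $L$ has exponential tails, (H) holds, and $\max_xE_xK<\infty$. Counting pairs of inner vertices by their last common ancestor gives $EK^2\le C\,EK\max_xE_x(1+N^2)<\infty$.

**The tail condition in (S) is equivalent to (F3).** Under (F3), the function
$$\epsilon(r)=\max_x r^4P_x(\max_j|Y_j|>r)$$
is bounded and tends to $0$. If $M>r$, then for some $k$ an inner vertex at height $k$ has a child displaced by more than $r/(2(k+1)^2)$. By dominated convergence, for every $x$,
$$r^4P_x(M>r)\le C\sum_ke^{-ck}(k+1)^8\,\epsilon\Big(\frac r{2(k+1)^2}\Big)\longrightarrow0. \tag{16}$$
Conversely, the block contains an inner vertex of type $x$ with positive probability. Considering the first such vertex gives $P(M>r/2)\ge cP_x(\max_j|Y_j|>r)$.

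**The moment conditions in (S) are equivalent to (F1) and (F2).** Given $\hat\chi$, the increments of $\hat S$ are independent. If (F1) holds, their conditional second moments are bounded, so $\hat S_\vartheta\in L^2$.

Conversely, suppose $\hat S_\vartheta\in L^2$. Every possible transition of $\hat\chi$ occurs in some excursion from $o$ of positive probability. A finite sum of independent variables is square-integrable only if each term is. Conditioning on these excursions gives (F1).

Under (F1), the occupation formula for an excursion gives
$$\hat E_o\hat S_\vartheta=\pi_o^{-1}\sum_x\pi_x\hat E_x\hat S_1=\pi_o^{-1}\sum_xa_xE_x\sum_jb_{\chi_j}Y_j .$$
This vanishes exactly when (F2) holds. In that case the Poisson equation defining $\varphi$ has a solution, unique up to a constant, and $\hat S_k+\varphi(\hat\chi_k)$ is a martingale. Summing its conditional variances up to time $\vartheta$ gives
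$$\beta^2=\Sigma^2/\pi_o=\bar\ell\,\Sigma^2. \tag{17}$$

**Conclusion.** Take $o$ to be the root type. Theorem 1, (15) and (17) give the stated equivalence, and case 1 for a common root type.

For case 2, apply Theorem 2(c), with $D$ the $\lambda$-weighted number of inner vertices. Then $ED=\lambda\cdot a/a_o$. For case 3, apply Theorem 2(b), with $n=\#_oT$ and $D$ the vector counting inner vertices of the other prescribed types. In both cases $D\in L^2$ because $K\in L^2$, and (15) and (17) give the constants.

Finally, consider a forest with arbitrary root types. Fix $o$ and cut each tree at its first type-$o$ vertices, possibly at its root. Call the initial part a *stub*. The subtrees rooted at the cut points form an i.i.d. $P_o$-forest, whose first $O(m)$ vertices lie in $O_P(\sqrt m)$ trees. The stubs are independent, and each has a cut point with probability bounded below. So only $O_P(\sqrt m)$ stubs are involved.

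These stubs have $o_P(m)$ vertices in total. Their heights are $o_P(\sqrt m)$ by the exponential tail of $L$, and their positions are $o_P(m^{1/4})$ by (16). Restoring them changes all heights and positions negligibly, and inserts $o_P(m)$ vertices just before roots of the $P_o$-forest. The limit is therefore unchanged. ∎
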